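\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\title[A short proof of logarithmic variance]{A short proof of logarithmic variance for the real zeros of generalized Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random polynomials, real zeros, variance, Gaussian shift, Skorokhod embedding}
\subjclass[2020]{30C15, 60G15, 26C10}

\begin{document}
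\begin{abstract}
N.~D.~V.~Nguyen recently proved that the number of real zeros of $\sum_{j=0}^n\xi_jv_jx^j$ has variance of order $\log n$ whenever $|v_j|\asymp(1+j)^\tau$ with $\tau>-1/2$ and the $\xi_j$ are independent standardized variables with a bounded moment of order greater than two. We give a short proof of this theorem from classical tools. For the lower bound, we shift one dyadic block of coefficients by a vector of bounded length and show that the expected number of zeros drops by at least one. The upper bound and the reduction to Gaussian coefficients both follow from one elementary stability lemma. The proof uses no Wiener chaos, Mellin asymptotics, two-point Kac--Rice formula, or universality theorem. It also shows that the number of real zeros can be coupled to its Gaussian counterpart with an error bounded in $L^2$.
\end{abstract}
\maketitle

\section{Introduction}
How far does the number of real zeros of a random polynomial stray from its mean? For polynomials of Kac type, the zeros at distance about $2^{-k}$ from $\pm1$ inside $(-1,1)$ are governed by the coefficients of index about $2^k$. There are about $\log n$ such scales, and each should contribute an amount of order one to the variance. This paper turns that picture into a proof by perturbing the coefficients and observing how the zero count responds.

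We study
\[
P_n(x)=\sum_{j=0}^n\xi_jv_jx^j,
\]
with random $\xi_j$ and deterministic $v_j$. We write $N_n$ for the number of its real zeros, with multiplicity, and put $N_n=0$ if $P_n\equiv0$.

\subsection{Background}
For $v_j\equiv1$ and standard Gaussian $\xi_j$, Kac \cite{Kac43} found that $\E N_n\sim\frac2\pi\log n$. Fluctuations are usually studied under the following moment hypothesis.

\begin{condition}\label{cond:xi}
The $\xi_j$ are independent real random variables with mean $0$ and variance $1$, and $\E|\xi_j|^{2+\varepsilon_0}\le C_0$ for all $j$, where $\varepsilon_0,C_0>0$ are fixed.
\end{condition}

For $v_j\equiv1$ and identically distributed $\xi_j$ of this kind with no atom at $0$, Maslova \cite{M74,M74I} showed that $\Var N_n\sim\frac4\pi(1-\frac2\pi)\log n$ and that $N_n$ is asymptotically normal. Generalized Kac polynomials allow the following weights.

\begin{condition}\label{cond:main}
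The weights are real, may depend on $n$, and satisfy
\[
C_1(1+j)^\tau\le|v_j|\le C_2(1+j)^\tau,\qquad 0\le j\le n,
\]
where $\tau>-1/2$ and $C_2\ge C_1>0$ are fixed.
\end{condition}

Under these two conditions, Do, O.~Nguyen, and Vu \cite{DNV18} showed that $\E N_n\asymp\log n$. O.~Nguyen and Vu \cite[Theorem 1.2]{NV21} showed that $(N_n-\E N_n)/\sqrt{\Var N_n}$ converges in law to $\mathcal N(0,1)$, provided that $\Var N_n\gg\log n$. They checked this proviso for weights that are nearly constant in modulus near $j=n$. Do and N.~D.~V.~Nguyen \cite{DN25} found the asymptotics of the variance when $|v_j|/(1+j)^\tau$ converges.

\subsection{Main results}
The general case was settled by N.~D.~V.~Nguyen \cite{N26}. Our purpose is to give a simpler proof of that result.

\begin{theorem}[Logarithmic variance, \cite{N26}]\label{thm:main}
Under Conditions \ref{cond:xi} and \ref{cond:main}, there are $c,C,n_0>0$, depending only on $\tau,\varepsilon_0,C_0,C_1,C_2$, such that
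\[
c\log n\le\Var N_n\le C\log n,\qquad n\ge n_0.
\]
\end{theorem}

As observed in \cite{N26}, this makes the central limit theorem of \cite{NV21} unconditional.

The proof in \cite{N26} passes to Gaussian coefficients through the universality theorems of \cite{NV21}. Its upper bound rests on the two-point Kac--Rice density and on estimates for derivatives of the covariance kernel. Its lower bound identifies the second Wiener chaos of the zero count by a weighted Rice formula, and tests it on oscillating vectors analyzed by Mellin asymptotics. We need none of these steps. Apart from textbook facts, we use Jensen's formula, the one-point Rice formula, Skorokhod's embedding, and the von Bahr--Esseen inequality. Each is stated where it is applied.

\subsection{Strategy of the proof}
\begin{step}[Stability, Section \ref{sec:windows}]
We cut the line into $O(\log n)$ dyadic windows. On one window, a small perturbation of a Gaussian polynomial is unlikely to change the number of zeros. The principle that counts are stable when near-double zeros are rare is familiar, for example from \cite{NNV16}. As in \cite{NV21,N26}, moments on one window come from Jensen's formula.
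\end{step}

\begin{step}[Upper bound, Section \ref{sec:upper}]
Given two windows, we resample the high coefficients for one and the low coefficients for the other. The counts barely change, and they become independent. This is a form of Maslova's truncation idea, also used in \cite{NV21}.
\end{step}

\begin{step}[Lower bound, Section \ref{sec:lower}]
This is the main simplification. We add to the Gaussian polynomial a multiple of $\sum x^j$, summed over the even $j\in[2^k,2^{k+1})$. As the multiple grows, zeros are removed from more and more windows. The expected number of zeros created stays bounded, because the normalized shift is monotone on either side of a bounded number of windows. So each block has a definite influence on the count, and the blocks are independent.

Beliaev, McAuley, and Muirhead \cite{BMM24} used a large deterministic drift in a similar way to prove positivity of the limiting variance for excursion sets of stationary Gaussian fields. That a mean suppresses real zeros goes back to Ibragimov and Maslova \cite{IM71}; see also \cite{Do21}. Our final inequality is of Chapman--Robbins type \cite{CR51}.
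\end{step}

\begin{step}[Coupling, Section \ref{sec:coupling}]
Skorokhod's embedding makes $P_n$ a small perturbation of a Gaussian polynomial, so the stability lemma applies again. Strong approximation of the even and odd coefficients, followed by summation by parts, was used for Kac polynomials by Dembo, Poonen, Shao, and Zeitouni \cite{DPSZ02}. Our small-ball estimate is a version of the lacunary lemma of \cite{TV15} and \cite[Lemma 4.2]{DNV18}. We include a proof.
\end{step}

\subsection{Notation and conventions}
Constants, including those implicit in $\ll$, $\gg$, and $\asymp$, depend only on $\tau,\varepsilon_0,C_0,C_1,C_2$ unless indicated otherwise, and $n$ is large in terms of these. We fix $p\in(2,4]$ with $p\le2+\varepsilon_0$ and $p\tau>-1$. We write $\|X\|_r=(\E|X|^r)^{1/r}$, $\log^+=\max\{\log,0\}$, and $\R_+=(0,\infty)$. The number of zeros of a polynomial $g$ in a set $I$, with multiplicity, is $N_g(I)$. It is taken to be $0$ if $g\equiv0$.

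\section{Reduction to Gaussian coefficients}\label{sec:red}
A tilde indicates that the $\xi_j$ are replaced by independent standard Gaussians $\wt\xi_j$. This defines $\wt P_n$ and $\wt N_n$.

\begin{proposition}[Coupling]\label{prop:coupling}
The polynomials $P_n$ and $\wt P_n$ can be realized on one probability space so that $\|N_n-\wt N_n\|_2\ll1$.
\end{proposition}

\begin{theorem}[Gaussian case]\label{thm:gauss}
We have $\Var\wt N_n\asymp\log n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:coupling}, the standard deviations of $N_n$ and $\wt N_n$ differ by $O(1)$. Now apply Theorem \ref{thm:gauss}.
\end{proof}

\begin{remark}
The results quoted in \cite{N26} for this reduction, \cite[Corollary 2.2 and Proposition 2.3]{NV21}, bound the same difference by $O((\log n)^{2/5})$, which also suffices. A reader who accepts that input may stop after Section \ref{sec:lower}. Section \ref{sec:coupling} makes the proof independent of it.
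\end{remark}

\section{Zeros in a dyadic window}\label{sec:windows}
\subsection{Windows}
Let $f$ be any one of the four polynomials
\[
P_n(\pm x),\qquad (n+1)^{-\tau}x^nP_n(\pm1/x).
\]
Then $N_n$ is the sum of their numbers of zeros in $[0,1]$, if the endpoints are kept or omitted so that each real zero of $P_n$ is counted once. No estimate below depends on whether endpoints are included.

Write $f(x)=\sum_{j=0}^n\eta_jw_jx^j$. For the first two polynomials, $\eta_j=\xi_j$ and we set $\beta=\tau+1/2$. For the other two, $\eta_j=\xi_{n-j}$ and we set $\beta=1/2$. Thus $\beta>0$, and Condition \ref{cond:main} gives
\begin{align}
|w_j|&\asymp(1+j)^{\beta-1/2}, && j\le n/2,\label{eq:w1}\\
\Bigl(\sum_{j\le m}|w_j|^r\Bigr)^{1/r}&\ll(1+m)^{\beta-1/2+1/r}, && m\le n,\quad r\in\{2,p\}.\label{eq:w2}
\end{align}
For $m>n/2$, the second bound follows from $\sum_{j\le n}|v_j|^r\ll n^{r\tau+1}$.

Put $K=\lfloor\log_2n\rfloor$ and divide $[0,1]$ into the \emph{windows}
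\[
I_k=[1-2^{-k},1-2^{-k-1})\quad(0\le k<K),\qquad I_K=[1-2^{-K},1].
\]
For $k\ge1$ we have
\begin{equation}\label{eq:xlow}
x^j\ge1/16\qquad\text{if }x\ge1-2^{-k}\text{ and }j\le2^{k+1}.
\end{equation}
Keeping only the terms with $j\le2^{k-1}$ and using \eqref{eq:w1}, we get, for $0\le k\le K$,
\begin{equation}\label{eq:varlow}
\Var\wt f(x)\gg2^{2\beta k},\qquad x\in\overline{I_k}.
\end{equation}

For an interval $I$ with midpoint $x_I$, let $D(I)$ be the closed complex disk with center $x_I$ and radius $|I|$. Write $[g]_k=\max_{D(I_k)}|g|$. For $z\in D(I_k)$ and $0\le m\le n$,
\begin{equation}\label{eq:xup}
|1-z|\le2^{1-k},\qquad |z|^m\ll\exp(-m/2^{k+2}).
\end{equation}
Indeed, $|z|\le1-2^{-k-2}$ if $k<K$, while $|z|\le1+2^{-K-1}$ and $m<2^{K+1}$ if $k=K$.

\begin{lemma}[Summation by parts]\label{lem:abel}
Let $g(z)=\sum_{j=0}^nX_jz^j$ be a random polynomial, let $S_m=X_0+\dots+X_m$, and let $\gamma\ge0$. If $\|S_m\|_2\le B(1+m)^\gamma$ for all $m\le n$, then $\|[g]_k\|_2\le C_\gamma B2^{\gamma k}$ for $0\le k\le K$.
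\end{lemma}

\begin{proof}
We have $g(z)=(1-z)\sum_{m<n}S_mz^m+S_nz^n$. Hence, by \eqref{eq:xup},
\[
\|[g]_k\|_2\ll B2^{-k}\sum_{m\ge0}(1+m)^\gamma e^{-m/2^{k+2}}+B(1+n)^\gamma e^{-n/2^{k+2}}\le C_\gamma B2^{\gamma k}.\qedhere
\]
\end{proof}

In particular, \eqref{eq:w2} with $r=2$ gives
\begin{equation}\label{eq:size}
\|[f]_k\|_2+\|[\wt f]_k\|_2\ll2^{\beta k}.
\end{equation}
By Jensen's formula, any polynomial $g$ with $g(x_I)\ne0$ satisfies
\begin{equation}\label{eq:jensen}
N_g(I)\le\log_2\Bigl(\max_{D(I)}|g|\big/|g(x_I)|\Bigr).
\end{equation}
Apply this to $g=2^{-\beta k}\wt f$ and $I=I_k$. The numerator is bounded in $L^2$ by \eqref{eq:size}, and $g(x_I)$ is Gaussian with variance $\gg1$ by \eqref{eq:varlow}. Therefore
\begin{equation}\label{eq:gmom}
\|N_{\wt f}(I_k)\|_4\ll1.
\end{equation}

\subsection{Stability}
\begin{lemma}[Stability]\label{lem:stable}
Let $g$ be any real random polynomial defined on the same probability space as $\wt f$, and let $\varepsilon>0$. If $\|[g-\wt f]_k\|_2\le\varepsilon2^{\beta k}$, then
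\[
\|N_g(I_k)-N_{\wt f}(I_k)\|_2\ll\varepsilon^{1/16}\bigl(1+\|N_g(I_k)\|_4\bigr).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{eq:gmom}, it suffices to show that the two counts differ with probability $O(\varepsilon^{1/4})$. We may assume $\varepsilon\le1$. Let $F$ and $G$ be $2^{-\beta k}\wt f$ and $2^{-\beta k}g$, reparametrized affinely so that $\overline{I_k}$ becomes $[0,1]$. Put
\[
\Delta=\max_{[0,1]}\bigl(|G-F|+|G'-F'|\bigr),\qquad \Gamma=\max_{[0,1]}|F''|.
\]
Cauchy's estimates, the hypothesis, and \eqref{eq:size} give $\E\Delta\ll\varepsilon$ and $\E\Gamma\ll1$.

Suppose that every polynomial $F+\lambda(G-F)$, $0\le\lambda\le1$, is nonzero at $0$ and $1$ and has only simple zeros in between. Then its number of zeros in $[0,1]$ is locally constant in $\lambda$, so the two counts agree. Thus, if they differ, there is $t\in[0,1]$ with $|F(t)|\le\Delta$ such that either $t\in\{0,1\}$ or $|F'(t)|\le\Delta$.

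Let $L=\lceil\varepsilon^{-1/2}\rceil$. In both cases, Taylor's formula shows that $|F|\le2\Delta+\Gamma/L^2$ at the point of $\{0,1/L,\dots,1\}$ nearest to $t$. Each $F(i/L)$ has density $O(1)$ by \eqref{eq:varlow}. So the counts differ with probability at most
\[
\PP\bigl(2\Delta+\Gamma/L^2>\varepsilon^{3/4}\bigr)+\sum_{i=0}^L\PP\bigl(|F(i/L)|\le\varepsilon^{3/4}\bigr)\ll\varepsilon^{1/4}.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}
Let $Y_k=N_{\wt f}(I_k)$. Fix $0\le k\le l\le K$, and put $M=2^{(k+l)/2}$ and $\varepsilon=2^{-\beta(l-k)/2}$. Write $\wt f=f_0+f_1$, where $f_0$ consists of the terms of degree at most $M$. Let $(f_0^*,f_1^*)$ be an independent copy of $(f_0,f_1)$. Then
\[
g=f_0+f_1^*\qquad\text{and}\qquad h=f_0^*+f_1
\]
are independent, and each has the law of $\wt f$.

The $m$th partial sum of the coefficients of $g-\wt f$ vanishes for $m\le M$. For $m>M$, by \eqref{eq:w2}, its $L^2$ norm is $\ll(1+m)^\beta\le M^{-\beta}(1+m)^{2\beta}$. All partial sums for $h-\wt f$ have $L^2$ norm $\ll M^\beta$. Lemma \ref{lem:abel}, with $\gamma=2\beta$ and with $\gamma=0$, gives
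\[
\|[g-\wt f]_k\|_2\ll M^{-\beta}2^{2\beta k}=\varepsilon2^{\beta k},\qquad \|[h-\wt f]_l\|_2\ll M^\beta=\varepsilon2^{\beta l}.
\]
By Lemma \ref{lem:stable} and \eqref{eq:gmom}, $Y_k$ and $Y_l$ are within $O(\varepsilon^{1/16})$ in $L^2$ of the independent variables $N_g(I_k)$ and $N_h(I_l)$. All four variables are bounded in $L^2$, so
\[
|\Cov(Y_k,Y_l)|\ll2^{-\beta(l-k)/32}.
\]
Summing gives $\Var\sum_kY_k\ll K$. Since $\wt N_n$ is the total of four such sums, $\Var\wt N_n\ll\log n$.

\section{The lower bound}\label{sec:lower}
In this section we work with $\wt P_n$ on the whole line, and $\beta=\tau+1/2$.

\subsection{The Rice formula with a mean}
For $x>0$, let $V(x)=\sum_{j=0}^nv_j^2x^{2j}$. Let $\mu(x)$ and $\sigma(x)$ be the mean and standard deviation of the probability distribution
\[
\nu_x(j)=v_j^2x^{2j}/V(x),\qquad0\le j\le n.
\]
Differentiation gives $\mu=xV'/(2V)$ and $x\mu'=2\sigma^2$. In particular, $\mu$ is increasing. We also have
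\begin{equation}\label{eq:profile}
V(x)\asymp2^{2\beta l},\qquad\mu(x)\asymp2^l,\qquad\sigma(x)\gg2^l\qquad(x\in I_l,\ 1\le l\le K).
\end{equation}
Indeed, \eqref{eq:xup} gives $V\ll2^{2\beta l}$ and $\mu V\ll2^{(2\beta+1)l}$. By \eqref{eq:xlow}, $v_j^2x^{2j}\gg2^{(2\beta-1)l}$ for every $j\in[2^{l-1},2^l]$. Thus $V\asymp2^{2\beta l}$ and $\mu\ll2^l$. Moreover, $\nu_x(j)\gg2^{-l}$ for each of these $j$, which gives the lower bounds on $\mu$ and $\sigma$.

The process $G=\wt P_n/\sqrt V$ has unit variance, so $G(x)$ and $G'(x)$ are independent. Also $xG'=\sum_j\wt\xi_j(j-\mu)v_jx^j/\sqrt V$ has variance $\sigma^2$.

The Rice formula \cite[Theorem 3.2]{AW09} states that the zeros of a Gaussian process $X$ with $C^1$ paths and positive variance, centered or not, have intensity $p_{X(x)}(0)\,\E\bigl[|X'(x)|\bigm|X(x)=0\bigr]$, where $p_{X(x)}$ is the density of $X(x)$. Let $Q$ be a deterministic real polynomial of degree at most $n$, and put $y=Q/\sqrt V$. The coefficients of $\wt P_n+Q$ have a joint density, so almost surely its zeros are simple and nonzero. Taking $X=G+y$, and writing $\phi$ for the standard normal density, we get
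\[
\E N_{\wt P_n+Q}(\R_+)=\int_0^\infty\phi(y)\,\E|G'+y'|\,dx.
\]
Now $\E|G'+y'|\le\E|G'|+|y'|$ and $\phi(0)\E|G'|=\sigma/(\pi x)$. Comparing with the case $Q=0$ yields
\begin{equation}\label{eq:drop}
\E N_{\wt P_n}(\R_+)-\E N_{\wt P_n+Q}(\R_+)\ge\int_0^\infty\bigl(1-e^{-y^2/2}\bigr)\frac{\sigma}{\pi x}\,dx-\int_0^\infty\phi(y)|y'|\,dx.
\end{equation}

\subsection{Shifting one block}
For integers $k\in[K/4,K/2]$, let $E_k$ be the set of the $2^{k-1}$ even integers in $[2^k,2^{k+1})$, and put
\[
Q_k(x)=A\,2^{(\beta-1)k}\sum_{j\in E_k}x^j.
\]

\begin{lemma}\label{lem:shift}
There is a constant $A>0$ such that $\E N_{\wt P_n+Q_k}(\R)\le\E\wt N_n-1$ for all large $n$ and all $k\in[K/4,K/2]$.
\end{lemma}

\begin{proof}
Since $Q_k$ is even and $\wt P_n(-x)$ has the law of $\wt P_n(x)$, the two half-lines contribute equally. So it suffices to make the right side of \eqref{eq:drop} at least $1$ for $Q=Q_k$.

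\emph{The second integral is bounded independently of $A$.} We have $y>0$ and
\[
\frac{xy'}{y}=\frac{xQ_k'}{Q_k}-\mu,\qquad 2^k\le\frac{xQ_k'}{Q_k}\le2^{k+1},
\]
because $xQ_k'/Q_k$ is a weighted average of the elements of $E_k$. By \eqref{eq:profile}, there is a constant integer $L$ such that the points $a=1-2^{L-k}$ and $b=1-2^{-L-k}$ satisfy $\mu(a)\le2^k$ and $2^{k+1}\le\mu(b)\ll2^k$. Since $\mu$ is increasing, $y$ is monotone on $(0,a]$ and on $[b,\infty)$. Each of these intervals contributes at most $\int_0^\infty\phi(u)\,du=1/2$. On $[a,b]$ we have $\phi(y)|y'|\ll2^ky\phi(y)\le2^k$, and $b-a\ll2^{-k}$. So the second integral is at most a constant $C$ that does not depend on $A$.

\emph{The first integral grows with $A$.} Take $A=2^{\beta R}$, where $R$ is a positive integer and $n$ is so large that $R\le K/2$. Let $k\le l<k+R$ and $x\in I_l$. Then $Q_k(x)\ge A2^{\beta k}/32$ by \eqref{eq:xlow}, while $\sqrt{V(x)}\ll2^{\beta l}\le A2^{\beta k}$. Thus $y\gg1$ on $I_l$. As $\sigma\gg2^l$ there, each of these $R$ windows contributes at least a constant $c>0$ that does not depend on $R$.

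Now fix $R$ with $cR\ge C+1$.
\end{proof}

\subsection{Proof of the lower bound}
Adding $Q_k$ to $\wt P_n$ amounts to translating $\wt\xi=(\wt\xi_0,\dots,\wt\xi_n)$ by the vector $h_k$ whose $j$th coordinate is $A2^{(\beta-1)k}/v_j$ for $j\in E_k$ and $0$ otherwise. Its Euclidean length satisfies
\[
|h_k|^2\ll 2^k\,2^{(2\beta-2)k}\,2^{-2\tau k}=1.
\]
The likelihood ratio of this translation is
\[
Z_k=\exp\bigl(\langle h_k,\wt\xi\rangle-|h_k|^2/2\bigr),\qquad\E Z_k=1,\qquad\Var Z_k=e^{|h_k|^2}-1\ll1.
\]
By Lemma \ref{lem:shift},
\[
\Cov(\wt N_n,Z_k)=\E N_{\wt P_n+Q_k}(\R)-\E\wt N_n\le-1.
\]
The $Z_k$ are independent because the sets $E_k$ are disjoint. If $m\asymp\log n$ is the number of integers in $[K/4,K/2]$, the Cauchy--Schwarz inequality gives
\[
m^2\le\Cov\Bigl(\wt N_n,\sum_kZ_k\Bigr)^2\le\Var\wt N_n\sum_k\Var Z_k\ll m\Var\wt N_n.
\]
Hence $\Var\wt N_n\gg\log n$. Together with Section \ref{sec:upper}, this proves Theorem \ref{thm:gauss}. \qed

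\section{The coupling}\label{sec:coupling}
We prove Proposition \ref{prop:coupling} by applying Lemma \ref{lem:stable} with $g=f$. The error $\varepsilon$ will decay exponentially in $k$, so a crude bound on $\|N_f(I_k)\|_4$ is enough.

\subsection{A crude moment bound}
\begin{lemma}[Lacunary sums]\label{lem:lac}
There are constants $\Lambda>1$ and $q\in(0,1)$ with the following property. Let $\zeta_1,\dots,\zeta_m$ be $m$ of the $\xi_j$, with distinct indices, and let $b_1,\dots,b_m$ be nonzero reals with $|b_i|\ge\Lambda|b_{i+1}|$. Then $U_m=\sum_{i\le m}b_i\zeta_i$ satisfies $\PP(U_m\in J)\le q^m$ for every closed interval $J$ of length $|b_m|$.
\end{lemma}

\begin{proof}
For any $t\in\R$, H\"older's inequality gives
\[
1+t^2=\E(\xi_j-t)^2\le\tfrac14+C(1+t^2)\,\PP\bigl(|\xi_j-t|>\tfrac12\bigr)^{1-2/p}.
\]
So there is $c\in(0,1)$ such that $\xi_j$ lies in any given interval of length $1$ with probability at most $1-c$. Put $T=\sqrt{2/c}$, $\Lambda=2T+1$, and $q=1-c/2$. The case $m=1$ follows.

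For the induction step, let $|J|=|b_{m+1}|$. Conditioning on $\zeta_{m+1}$ and using Chebyshev's inequality,
\[
\PP(U_{m+1}\in J,\ |\zeta_{m+1}|>T)\le T^{-2}q^m.
\]
If instead $U_{m+1}\in J$ and $|\zeta_{m+1}|\le T$, then $U_m$ lies in a fixed interval of length $\Lambda|b_{m+1}|\le|b_m|$, and $\zeta_{m+1}$ lies in an interval of length $1$ determined by $U_m$. This has probability at most $(1-c)q^m$. The two bounds add up to $q^{m+1}$.
\end{proof}

\begin{lemma}\label{lem:mom}
For $0\le k\le K$, we have $\|N_f(I_k)\|_4\ll(1+k)^2$.
\end{lemma}

\begin{proof}
Let $\lambda=(\log n)^2/n$. Take $I=I_k$ if $2^{-k}\ge\lambda$, and $I=[1-\lambda,1]\supset I_k$ otherwise. The midpoint $x=1-s$ of $I$ satisfies $\lambda/2\le s\le3/4$ and $\log(1/s)\ll1+k$. By \eqref{eq:jensen} and the trivial bound $N_f(I)\le n$,
\[
N_f(I)\le2(X+Y),\qquad X=\log^+\max_{D(I)}|f|,\qquad Y=\min\bigl\{n,\log^+(1/|f(x)|)\bigr\}.
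\]
For the first choice of $I$, \eqref{eq:size} gives $\|X\|_4\ll1+k$. For the second, $\log n\ll k$ and $\max_{D(I)}|f|\le e^{(\log n)^2}\sum_j|w_j\eta_j|$, so $\|X\|_4\ll(\log n)^2\ll k^2$.

To bound $Y$, let $H=\lceil C'/s\rceil$ for a large constant $C'$, and put
\[
b_i=w_{iH}x^{iH},\qquad1\le i\le m_0:=\lfloor n/(2H)\rfloor.
\]
By \eqref{eq:w1}, $|b_{i+1}/b_i|\ll x^H\le e^{-C'}$, so we can fix $C'$ to ensure $|b_i|\ge\Lambda|b_{i+1}|$. Then $m_0\gg(\log n)^2$. Since $x\ge e^{-2s}$, we also have $|b_m|\gg(mH)^{-1/2}e^{-2smH}$, and hence $|b_m|\ge2se^{-Cm}$. Condition on all the $\eta_j$ except $\eta_H,\dots,\eta_{mH}$. Lemma \ref{lem:lac} gives
\[
\PP\bigl(|f(x)|\le se^{-Cm}\bigr)\le q^m,\qquad1\le m\le m_0.
\]
Therefore
\[
\E Y^4\le\sum_{m\ge0}\bigl(\log(1/s)+C(m+1)\bigr)^4q^m+n^4q^{m_0}\ll(1+k)^4.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:coupling}}
We use two classical facts. The first is Skorokhod's embedding \cite[Proposition 2.1 and Section 3.2]{Ob04}: if $X$ is centered and $\E|X|^p<\infty$, then a Brownian motion $W$ has a stopping time $T$ such that $W(T)$ has the law of $X$, $\E T=\E X^2$, and $\E T^{p/2}\le C_p\E|X|^p$. The second is the von Bahr--Esseen inequality \cite{vBE65}: $\E|\sum U_i|^r\le2\sum\E|U_i|^r$ for independent centered $U_i$ and $1\le r\le2$.

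Let $X_1,X_2,\dots$ be independent and centered, with finite $p$th moments. Embedding them one after another, by the strong Markov property, gives stopping times $0=T_0\le T_1\le\cdots$ with independent increments, and we may take $X_i=W(T_i)-W(T_{i-1})$. Put $t_i=\E T_i$ and $\wt X_i=W(t_i)-W(t_{i-1})$. The $\wt X_i$ are independent centered Gaussians with $\Var\wt X_i=\Var X_i$. By optional stopping and the von Bahr--Esseen inequality with $r=p/2$,
\begin{equation}\label{eq:skor}
\E\Bigl|\sum_{i\le m}(X_i-\wt X_i)\Bigr|^2=\E|W(T_m)-W(t_m)|^2=\E|T_m-t_m|\ll\Bigl(\sum_{i\le m}\E|X_i|^p\Bigr)^{2/p}.
\end{equation}

Split $\{0,\dots,n\}$ into four classes, according to the parity of $j$ and to whether $j\le n/2$. List the two lower classes in increasing order and the two upper classes in decreasing order. Apply the construction above to the variables $v_j\xi_j$ in each class, with four independent Brownian motions, and call the resulting Gaussians $v_j\wt\xi_j$. This couples $P_n$ and $\wt P_n$.

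Let $f$ be any of the four polynomials of Section \ref{sec:windows}, and let $S_m$ be the $m$th partial sum of the coefficients of $f-\wt f$. The signs introduced by $x\mapsto-x$ are constant on each class. So, if $m<n/2$, then $S_m$ is a signed combination of two sums over initial segments of classes, multiplied by $(n+1)^{-\tau}$ in the reversed cases. If $m\ge n/2$, it is such a combination of at most six sums, since a final segment is a whole class minus an initial segment. In both cases, \eqref{eq:skor} and \eqref{eq:w2} with $r=p$ give
\[
\|S_m\|_2\ll\Bigl(\sum_{j\le\min\{2m,n\}}|w_j|^p\Bigr)^{1/p}\ll(1+m)^{\beta-\delta},\qquad\delta=\frac12-\frac1p>0.
\]
Here $\beta-\delta>0$ because $p\tau>-1$. By Lemma \ref{lem:abel}, $\|[f-\wt f]_k\|_2\ll2^{-\delta k}2^{\beta k}$. Lemmas \ref{lem:stable} and \ref{lem:mom} now yield
\[
\|N_f(I_k)-N_{\wt f}(I_k)\|_2\ll(1+k)^22^{-\delta k/16}.
\]
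Summing over $k$ and over the four choices of $f$ gives $\|N_n-\wt N_n\|_2\ll1$. \qed

\end{document}
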